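\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lsq}{L^{\mathrm{sq}}}
\newcommand{\HdR}{H_{\mathrm{dR}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Universal central extensions from K\"ahler differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamiltonian vector fields and exact divergence-free vector fields have central extensions built from differential forms. Roger conjectured that these are universal, and Janssens, Ryvkin, and Vizman have proved this for continuous extensions. We solve the underlying algebraic problem, with no topology, over an arbitrary commutative algebra in characteristic zero. For a nowhere vanishing Poisson bracket, or a volume form along a foliation, we show that the universal central extension is the Lie quotient of a Leibniz algebra of K\"ahler forms, and we compute this quotient. It follows that Roger's description holds on every smooth affine variety. On smooth manifolds, it holds without continuity precisely for volume forms in dimension at least four. In dimension three, and on every symplectic manifold, the second homology has the dimension of the continuum. We also classify the continuous 2-cocycles on the functions of any Poisson manifold without zeros.
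\end{abstract}

\maketitle

\section{Introduction}

A Lie algebra $\g$ is perfect if $\g=[\g,\g]$. Such a Lie algebra has a universal central extension, whose kernel is the homology group $H_2(\g)$. For a current algebra $A\otimes\mathfrak{s}$, with $A$ commutative and $\mathfrak{s}$ a simple complex Lie algebra of finite dimension, one formula gives this kernel for every $A$: it is the space $\Omega^1_A/dA$ of K\"ahler differentials modulo exact ones \cite{Kassel}. Differential forms also give central extensions of Lie algebras of vector fields. If $M$ has dimension $n\geq 3$ and carries a volume form, then the exact divergence-free vector fields have the extension
\begin{equation}\label{roger1}
\HdR^{n-2}(M)\longrightarrow \Omega^{n-2}(M)/d\Omega^{n-3}(M)\longrightarrow \mathfrak{X}_{\mathrm{ex}}(M).
\end{equation}
If $M$ is symplectic and $\delta$ is the Koszul differential, then the Hamiltonian vector fields have the extension
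\begin{equation}\label{roger2}
\Omega^1(M)/\delta\Omega^2(M)\longrightarrow \mathfrak{X}_{\mathrm{Ham}}(M).
\end{equation}
Roger's conjectures \cite{Roger} amount to the assertion that these extensions are universal. In the category of locally convex Lie algebras, this was proved for \eqref{roger2} by Janssens and Vizman \cite{JV}, and for \eqref{roger1} by Janssens, Ryvkin, and Vizman \cite{JRV}. The continuous theory for contact vector fields has just been settled as well \cite{FHJV}.

These proofs use partitions of unity, distributions, and standard local coordinates. They leave the problem open in several natural situations:
\begin{itemize}
\item A smooth affine variety with a volume form or a symplectic form has no compactly supported functions. The commutator ideal of its divergence-free vector fields was studied by Donzelli \cite{Donzelli}. As for central extensions, Janssens and Wang \cite{JW} recently conjectured that the polynomial functions of mean zero on the 2-sphere have no nontrivial ones.
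\item A Poisson manifold need not be symplectic, and its rank need not be constant. The analog of \eqref{roger2} was constructed in \cite{JRV0} under the assumption that a certain obstruction vanishes. We will see that it need not be universal.
\item A volume form may be given only along the leaves of a foliation, or may depend on parameters in an arbitrary commutative algebra.
\item The Lie algebras in \eqref{roger1} and \eqref{roger2} may be regarded as abstract Lie algebras. Their cocycles then need not be continuous.
\end{itemize}

On the algebraic side, Dzhumadil'daev \cite{Dzh} computed central extensions of Lie algebras of Cartan type with Laurent coefficients. Over a general commutative ring $A$, Skryabin \cite{Skryabin} treated Lie algebras of derivations which are modules over $A$. This includes the Lie algebra of all vector fields. It does not include the Hamiltonian or divergence-free ones, since these are not closed under multiplication by functions.

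Here we treat all of the situations above at once. We work with potentials in place of vector fields, and we take the potentials to be K\"ahler forms. They form a Leibniz algebra under the bracket $\Lie_{X_\alpha}\beta$. For smooth forms this bracket goes back to Brylinski (see \cite{Roger,JRV}); it was developed for multisymplectic manifolds by Rogers \cite{Rogers}, and applied to \eqref{roger1} in \cite{JRV}. Our main result, Theorem \ref{main}, says that the largest Lie quotient of this Leibniz algebra is the universal central extension. We then compute the quotient. For a nowhere vanishing Poisson bracket $\pi$ on $A$, it is
\[
\Omega^1_A\big/(3\,d\pi-2\,\iota_\pi d)\,\Omega^2_A .
\]
There is a similar formula for volume forms of degree three. For volume forms of degree at least four, the quotient involves only forms along the leaves. We deduce Roger's description for all smooth affine varieties, including the conjecture of Janssens and Wang. On smooth manifolds we find that the abstract version of Roger's conjecture is true for volume forms in dimension at least four, and false in all other cases. Finally, we extend the classification of continuous cocycles in \cite{JV} to all Poisson manifolds without zeros.

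\section{Notation and preliminaries}

\subsection{K\"ahler forms}
Throughout, $k$ is a field of characteristic zero and $A$ is a commutative unital $k$-algebra. We make no finiteness assumption on $A$. We write $\Omega^1$ for the module of K\"ahler differentials of $A$ over $k$, and $\Omega^j=\Lambda^j_A\Omega^1$. Smooth forms on a manifold are always written $\Omega^j(M)$. A derivation $X$ of $A$ acts on $\Omega^\bullet$ by $\iota_X$ and by $\Lie_X=d\iota_X+\iota_Xd$, and
\begin{equation}\label{LfX}
\Lie_{fX}\beta=f\Lie_X\beta+df\wedge\iota_X\beta .
\end{equation}
If $\pi\colon\Omega^n\to A$ is $A$-linear, we define $\iota_\pi\colon\Omega^{n+1}\to\Omega^1$ by
\[
\iota_\pi(\xi_0\wedge\cdots\wedge\xi_n)=\sum_{i=0}^n(-1)^i\,\pi(\xi_0\wedge\cdots\wedge\hat\xi_i\wedge\cdots\wedge\xi_n)\,\xi_i .
\]

\subsection{Orders and symbols}
Let $W$ and $E$ be $A$-modules. A \textbf{polynomial} of degree $s$ from $W$ to $E$ is the restriction to the diagonal of a symmetric $A$-multilinear map $W^s\to E$. Polynomials extend to localizations. By polarization, a polynomial is zero if it vanishes on a $\Q$-subspace which generates $W$. In particular, a polynomial identity on $\Omega^1$ need only be checked on exact forms.

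Let $L$ be an $A$-module and let $F\colon L^r\to E$ be $k$-multilinear. We extend $F$ to formal power series in a variable $t$. We say that $F$ has \textbf{order} $\leq s$ if
\begin{equation}\label{series}
e^{-t(a_1+\cdots+a_r)}F(e^{ta_1}\alpha_1,\ldots,e^{ta_r}\alpha_r)
\end{equation}
is a polynomial in $t$ of degree $\leq s$, for all $a_i\in A$ and $\alpha_i\in L$. Order $\leq -1$ means $F=0$.

The series \eqref{series} is $\exp(t\sum_i\nabla^i_{a_i})F$, for the commuting operators
\[
(\nabla^i_aF)(\alpha_1,\ldots,\alpha_r)=F(\alpha_1,\ldots,a\alpha_i,\ldots,\alpha_r)-aF(\alpha_1,\ldots,\alpha_r).
\]
By polarization, $F$ has order $\leq s$ if and only if every product of $s+1$ of these operators kills $F$. A product of $s$ of them then turns $F$ into an $A$-multilinear map. This map is a derivation in each of the $s$ functions involved, because $\nabla^i_{ab}=a\nabla^i_b+b\nabla^i_a+\nabla^i_a\nabla^i_b$. Hence the coefficient of $t^s$ in \eqref{series} is the value at $(da_1,\ldots,da_r)$ of a unique expression
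\[
\sigma_F(\xi_1,\ldots,\xi_r)(\alpha_1,\ldots,\alpha_r)
\]
which is polynomial of degree $s$ in $(\xi_i)\in(\Omega^1)^r$ and $A$-linear in each $\alpha_i$. We call it the \textbf{symbol} of $F$ in degree $s$. If it vanishes, then $F$ has order $\leq s-1$.

We use the same language for a $k$-bilinear form $c\colon L\times L\to k$, by regarding $c$ as the map $(\alpha,\beta)\mapsto c(\alpha,(\cdot)\beta)$ into the $A$-module $A^*=\Hom_k(A,k)$. Thus $c$ has order $\leq s$ if $c(e^{ta}\alpha,e^{-ta}\beta)$ always has degree $\leq s$. Its symbol $\sigma(\xi)(\alpha,\beta)\in A^*$ depends on one covector $\xi$, and $\sigma(da)(\alpha,\beta)$ sends $u\in A$ to the coefficient of $t^s$ in $c(e^{ta}\alpha,e^{-ta}u\beta)$. If $c$ is skew-symmetric, then
\begin{equation}\label{skew}
\sigma(\xi)(\alpha,\beta)=-\sigma(-\xi)(\beta,\alpha).
\end{equation}
An identity between composites of multilinear maps gives an identity between their symbols, by inserting exponentials and comparing leading coefficients.

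\begin{lemma}\label{span}
If $F$ has order $\leq s$, then the $k$-span of the values of $F$ contains the $A$-module generated by the values of $\sigma_F(\xi_1,\ldots,\xi_r)$ with $\sum\xi_i=0$. This module is spanned over $k$ by the values at $\xi_i=da_i$ with $\sum a_i=0$.
\end{lemma}
\begin{proof}
If $\sum a_i=0$, then every coefficient of \eqref{series} is a linear combination of values of $F$. The coefficients of $t^s$ span an $A$-submodule, since the symbol is $A$-linear in $\alpha_1$. Modulo this submodule, $\sigma_F(\xi_1,\ldots,\xi_{r-1},-\sum_{i<r}\xi_i)$ vanishes on exact forms, and therefore vanishes.
\end{proof}

\section{Poisson structures and volume structures}

\begin{definition}
A Poisson bracket on $A$ determines an $A$-linear map $\pi\colon\Omega^2\to A$ with $\pi(da\wedge db)=\{a,b\}$. The bracket is \textbf{nowhere vanishing} if $\pi$ is surjective.
\end{definition}

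We write $\pi(\xi,\eta)=\pi(\xi\wedge\eta)$, and let $\xi^\sharp$ be the derivation $a\mapsto\pi(\xi,da)$. We also put $X_f=\{f,\cdot\}$ and $\delta=\pi d\colon\Omega^1\to A$, so that $\delta(a\,db)=\{a,b\}$.

\begin{definition}
A \textbf{volume structure} of rank $n\geq3$ on $A$ consists of a Lie subalgebra $T\subseteq\Der_k(A)$ and a generator $\mu$ of $\Lambda^n_AT^*$, where $T^*=\Hom_A(T,A)$. We require that $T$ be a finitely generated projective $A$-submodule of rank $n$, and that the restriction map $\Omega^1\to T^*$ be surjective.
\end{definition}

The forms along the leaves are $\Omega^\bullet_T=\Lambda^\bullet_AT^*$, with the usual Cartan calculus. Restriction $\alpha\mapsto\bar\alpha$ is a surjection $\Omega^\bullet\to\Omega_T^\bullet$ which commutes with $d$, and with $\iota_X$ for $X\in T$. We define $\pi\colon\Omega^n\to A$ by $\bar\alpha=\pi(\alpha)\mu$. A volume form on a manifold, on a smooth affine variety, or along a regular foliation gives a volume structure.

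From now on, $A$ carries either a nowhere vanishing Poisson bracket or a volume structure. We define a module $L$ of potentials, a derivation $X_\alpha$ for each $\alpha\in L$, a map $p$, and an integer $m$, as follows:
\[
\begin{array}{lllll}
\text{Poisson case:}& L=\Omega^1,& X_\alpha=X_{\delta\alpha},& p(\alpha)=\delta\alpha,& m=3,\\[3pt]
\text{volume case:}& L=\Omega^{n-2},& \iota_{X_\alpha}\mu=d\bar\alpha,& p(\alpha)=X_\alpha,& m=2.
\end{array}
\]
The object of our study is $\g=p(L)$. In the Poisson case it is the commutator ideal $\{A,A\}$. In the volume case it consists of the exact divergence-free vector fields.

\begin{definition}[cf.\ {\cite[Proposition 6.3]{Rogers}}]
The \textbf{bracket} of $\alpha,\beta\in L$ is $[\alpha,\beta]=\Lie_{X_\alpha}\beta$.
\end{definition}

For $\xi\in\Omega^1$ and $\alpha\in L$, define a derivation $X(\xi,\alpha)$ by
\[
X(\xi,\alpha)=\pi(\xi,\alpha)\,\xi^\sharp
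\qquad\text{or}\qquad
\iota_{X(\xi,\alpha)}\mu=\bar\xi\wedge\bar\alpha ,
\]
according to the case. In both cases $\xi(X(\xi,\alpha))=0$.

\begin{prop}\label{bracket}
The bracket has the following properties.
\begin{enumerate}
\item $p[\alpha,\beta]=[p\alpha,p\beta]$ and $X_{[\alpha,\beta]}=[X_\alpha,X_\beta]$.
\item It has order $\leq m$, with symbol
\[
b(\xi,\eta)(\alpha,\beta)=\eta(X)\,\beta+\xi\wedge\iota_X\beta,\qquad X=X(\xi,\alpha).
\]
\end{enumerate}
\end{prop}
\begin{proof}
In the Poisson case, $\Lie_{X_f}$ commutes with $\delta$ because $X_f$ is a derivation of the Poisson bracket. In the volume case, $\Lie_{X_\alpha}\mu=0$, so $\iota_{[X_\alpha,X_\beta]}\mu=\Lie_{X_\alpha}d\bar\beta=d\Lie_{X_\alpha}\bar\beta$. This proves (1). The series $e^{-ta}X_{e^{ta}\alpha}$ has degree $\leq m-1$, and its coefficient of $t^{m-1}$ is $X(da,\alpha)$. Now (2) follows from \eqref{LfX}.
\end{proof}

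We will mostly use the symbol at opposite covectors:
\[
b_\xi(\alpha,\beta)=b(\xi,-\xi)(\alpha,\beta)=\xi\wedge\iota_{X(\xi,\alpha)}\beta .
\]
In the Poisson case this is $\pi(\xi,\alpha)\pi(\xi,\beta)\,\xi$.

Symbols are $A$-linear objects, so we may study them locally. Fix a maximal ideal $\m$ and put $R=A_\m$. In the Poisson case, we call $\xi,\eta\in\Omega^1_\m$ \textbf{transverse} if $\pi(\xi,\eta)$ is a unit. In the volume case, we call them transverse if $\bar\xi,\bar\eta$ are part of a basis of $T^*_\m$. A covector is \textbf{regular} if it is transverse to some covector. Regular covectors exist, and if $\xi,\eta$ are transverse then any two of $\xi,\eta,\xi+\eta$ are transverse.

The non-regular covectors, and likewise those not transverse to a given regular one, form the preimage of a proper subspace of $\Omega^1_\m/\m\Omega^1_\m$. The residue field is infinite, so we can avoid finitely many translates of such sets at once. In particular, every covector is a difference of two regular ones. Also, a polynomial identity which holds for all regular covectors, or for all transverse pairs, holds identically. To see this, join a given point to a good one by a line, and note that all but finitely many rational points of the line are good.

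In the volume case, a \textbf{frame} is a basis $e_1,\ldots,e_n$ of $T_\m$ with $\mu(e_1,\ldots,e_n)=1$, together with lifts $e^i\in\Omega^1_\m$ of the dual basis. It gives a decomposition $\Omega^1_\m=\bigoplus Re^i\oplus N$, where $N$ is the kernel of restriction. If $\xi$ is regular, then the Koszul complex of $\bar\xi$ is exact. Hence
\begin{equation}\label{koszul}
X(\xi,\cdot)\colon L_\m\longrightarrow\xi^\perp=\{X\in T_\m:\xi(X)=0\}
\end{equation}
is surjective, and its kernel is spanned by the forms $\xi\wedge\tau$ and the forms $\alpha$ with $\bar\alpha=0$.

\begin{lemma}\label{generate}
The values of $b_\xi$, for regular $\xi$, generate $L_\m$. Consequently, $L$ is spanned over $k$ by the forms $b_{da}(\alpha,\beta)$, and $L=[L,L]$.
\end{lemma}
\begin{proof}
In the Poisson case, $b_\xi(\alpha,\alpha)$ is a unit multiple of $\xi$ if $\alpha$ is transverse to $\xi$. In the volume case, choose a frame. Then $L_\m$ is generated by monomials $\xi\wedge\gamma$ whose factors are among the $e^i$ and the elements of $N$. Such a monomial has degree $n-2$, so it omits some $e^j$. If $\xi$ is regular, then $e_j=X(\xi,\alpha)$ for some $\alpha$, and $b_\xi(\alpha,e^j\wedge\gamma)=\xi\wedge\gamma$. If $\xi\in N$, we apply this to $e^i+\xi$ and to $e^i$, where $i\neq j$, and subtract. The remaining claims follow from Lemma \ref{span}, since $\m$ is arbitrary.
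\end{proof}

\begin{lemma}\label{additive}
Let $\ell$ be a map from the regular covectors to an $R$-module, and let $j$ be an integer. Suppose that $\ell(\xi+\eta)=\ell(\xi)+\ell(\eta)$ for transverse $\xi,\eta$, and that $\ell(u\xi)=u^j\ell(\xi)$ for units $u$. If $j\neq1$, then $\ell=0$. If $j=1$, then $\ell$ extends to an $R$-linear map on $\Omega^1_\m$.
\end{lemma}
\begin{proof}
Given any $\xi$, choose $\eta$ such that $\eta$ and $\xi+\eta$ are regular, and put $\tilde\ell(\xi)=\ell(\xi+\eta)-\ell(\eta)$. This expression does not change if we add to $\eta$ a covector transverse to both $\eta$ and $\xi+\eta$. Any two choices of $\eta$ can be moved to a common third choice in this way, so $\tilde\ell$ is well defined. Taking $\eta$ transverse to a regular $\xi$ shows that $\tilde\ell$ extends $\ell$. Taking $\eta$, $\xi+\eta$, and $\xi'+\xi+\eta$ regular shows that $\tilde\ell(\xi+\xi')=\tilde\ell(\xi)+\tilde\ell(\xi')$.

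It follows that $2\ell=2^j\ell$, which gives the first claim. If $j=1$, then $\tilde\ell$ commutes with multiplication by units, and every element of $R$ is a sum of two units.
\end{proof}

\section{Leibniz algebras and their cocycles}

By Proposition \ref{bracket}, the bracket on $L$ satisfies the Leibniz identity
\[
[[\alpha,\beta],\gamma]=[\alpha,[\beta,\gamma]]-[\beta,[\alpha,\gamma]] .
\]
It is not skew-symmetric. Let $\Lsq$ be the $k$-span of the squares $[\alpha,\alpha]$. We have $p(\Lsq)=0$, so $[\Lsq,L]=0$, and the Leibniz identity gives $[L,\Lsq]\subseteq\Lsq$. Therefore
\[
\hg=L/\Lsq
\]
is a Lie algebra. Since $p(\alpha)=0$ implies $X_\alpha=0$, the map $p\colon\hg\to\g$ is a central extension.

\begin{definition}
A \textbf{Leibniz cocycle} is a $k$-bilinear form $c\colon L\times L\to k$ such that $c(\alpha,\cdot)=0$ whenever $p(\alpha)=0$, and
\begin{equation}\label{cocycle}
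c([\alpha,\beta],\gamma)=c(\alpha,[\beta,\gamma])-c(\beta,[\alpha,\gamma]).
\end{equation}
\end{definition}

The skew-symmetric Leibniz cocycles are exactly the pullbacks of the 2-cocycles on $\g$. Each linear functional $\varphi$ on $L$ gives a Leibniz cocycle $\varphi([\alpha,\beta])$.

We first show that every cocycle is a differential operator. This is also the first step for the Lie algebras treated in \cite{Skryabin}. On a manifold, one uses perfectness to show that a cocycle vanishes on elements with disjoint supports \cite{JV,JRV}. The following argument replaces supports by powers of the ideal of the diagonal. The difference operators in it are similar to the differentiators of Billig and Futorny \cite{BF}.

\begin{lemma}\label{local}
Every Leibniz cocycle has order $\leq 2m+1$.
\end{lemma}
\begin{proof}
We regard multilinear maps as linear maps on tensor powers of $L$ over $k$, and write $a_i$ for multiplication by $a\in A$ in the $i$-th factor. The bracket vanishes on multiples of $(a_1-a_2)^{m+1}$, and its composite with $(a_1-a_2)^m$ is the $A$-bilinear map $m!\,b_{da}$.

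Let $a,h\in A$, and evaluate \eqref{cocycle} on
\[
(a_1-a_2)^m(h_1-h_3)^{m+1}(h_2-h_3)^{m+1}\,\alpha\otimes\beta\otimes\gamma .
\]
The factor $(h_2-h_3)^{m+1}$ kills the first term on the right, and $(h_1-h_3)^{m+1}$ kills the second. By the $A$-bilinearity of $b_{da}$, the left side is
\[
m!\;c\bigl((h_1-h_2)^{2m+2}\,b_{da}(\alpha,\beta)\otimes\gamma\bigr).
\]
By Lemma \ref{generate}, the forms $b_{da}(\alpha,\beta)$ span $L$. Hence $c$ vanishes on multiples of $(h_1-h_2)^{2m+2}$, for every $h$.
\end{proof}

Now let $c$ be a Leibniz cocycle of order $\leq s$, with symbol $\sigma$ in degree $s$. On the left of \eqref{cocycle} we may replace $[\alpha,\beta]$ by any form with the same image under $p$. In the Poisson case we use $\delta\alpha\,d\delta\beta$. In the volume case we use $\iota_{X_\alpha}d\beta$, which differs from $[\alpha,\beta]$ by an exact form, as in \cite[Lemma 6.1]{Rogers}. We then take symbols, attaching covectors $\xi$, $\eta$, and $\zeta=-\xi-\eta$ to $\alpha$, $\beta$, and $\gamma$.

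In the Poisson case, with $w=\pi(\xi,\eta)$, the result is
\begin{equation}\label{CP}
\begin{split}
\pi(\xi,\alpha)\pi(\eta,\beta)\,\sigma(\xi+\eta)(\eta,\gamma)
&=\pi(\eta,\beta)\,\sigma(\xi)\bigl(\alpha,\;w\gamma+\pi(\eta,\gamma)\eta\bigr)\\
&\quad+\pi(\xi,\alpha)\,\sigma(\eta)\bigl(\beta,\;w\gamma-\pi(\xi,\gamma)\xi\bigr).
\end{split}
\end{equation}
In the volume case, with $X=X(\xi,\alpha)$ and $Y=X(\eta,\beta)$, it is
\begin{equation}\label{CV}
\begin{split}
\sigma(\xi+\eta)\bigl(\iota_X(\eta\wedge\beta),\gamma\bigr)
&=\sigma(\xi)\bigl(\alpha,\;-\xi(Y)\gamma+\eta\wedge\iota_Y\gamma\bigr)\\
&\quad+\sigma(\eta)\bigl(\beta,\;\eta(X)\gamma-\xi\wedge\iota_X\gamma\bigr).
\end{split}
\end{equation}

\begin{lemma}\label{slot}
Let $\xi\in\Omega^1_\m$ be regular. Then $\sigma(\xi)(\alpha,\cdot)=0$ if $\pi(\xi,\alpha)=0$ in the Poisson case, and if $X(\xi,\alpha)=0$ in the volume case.
\end{lemma}
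\begin{proof}
In the Poisson case, take $\eta$ transverse to $\xi$ and $\beta=\xi$ in \eqref{CP}. We obtain $\sigma(\xi)(\alpha,w\gamma+\pi(\eta,\gamma)\eta)=0$. The map $\gamma\mapsto w\gamma+\pi(\eta,\gamma)\eta$ is invertible, being a unit plus a map of square zero.

In the volume case, $c(\alpha,\cdot)=0$ if $\bar\alpha=0$, so the same holds for $\sigma$. Moreover $c(d(e^{ta}\tau),e^{-ta}\beta)=0$. The coefficient of $t^{s+1}$ in this identity gives $\sigma(\xi)(\xi\wedge\tau,\beta)=0$. These two kinds of forms span the kernel of \eqref{koszul}.
\end{proof}

\section{The universal central extension of $\g$}

Lemma \ref{local} indicates why K\"ahler forms are the right potentials. A cocycle is controlled by its symbol, and the symbol is a function on $\Omega^1$. It may depend on differentials that vanish along the leaves or, when $A=C^\infty(M)$, on K\"ahler differentials that vanish as smooth forms. In the Poisson case and in rank three, $b_\xi(\alpha,\beta)$ is a scalar multiple of $\xi$, so the bracket on $L$ records all of these differentials. We will show that a cocycle can depend on nothing more.

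\begin{theorem}\label{main}
Let $A$ be a commutative algebra over a field of characteristic zero, equipped with a nowhere vanishing Poisson bracket or with a volume structure. Then $\g$ is perfect, and $p\colon L/\Lsq\to\g$ is its universal central extension. More precisely, every $2$-cocycle $c$ on $\g$ has the form
\[
c(p\alpha,p\beta)=\varphi(\Lie_{X_\alpha}\beta)
\]
for a unique linear functional $\varphi$ on $L/\Lsq$.
\end{theorem}

The proof rests on two lemmas. The first determines the possible leading terms of a cocycle, and the second shows that there are no lower terms. We identify a linear functional $\varphi$ on $L$ with the $A$-linear map $L\to A^*$ which sends $\alpha$ to $u\mapsto\varphi(u\alpha)$. Under this identification, the symbol of $\varphi([\alpha,\beta])$ in degree $m$ is $\varphi\circ b_\xi$.

\begin{lemma}\label{top}
Let $c$ be a skew-symmetric Leibniz cocycle of order $\leq s$, with symbol $\sigma$ in degree $s$. If $s\neq m$, then $\sigma=0$. If $s=m$, then $\sigma(\xi)=\varphi\circ b_\xi$ for a unique linear functional $\varphi$ on $L$. For a volume structure of rank $n\geq4$, this $\varphi$ factors through $\Omega^{n-2}_T$.
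\end{lemma}
\begin{proof}
When $s=m$, we regard $b$ and $\sigma$ as $A$-linear maps on $\mathrm{Sym}^m_A\Omega^1\otimes_AL\otimes_AL$. By Lemma \ref{generate}, $b$ is surjective. So $\varphi$ is unique, and it exists if and only if $\ker b\subseteq\ker\sigma$. All the claims may therefore be checked after localizing at $\m$.

\emph{The Poisson case.} By Lemma \ref{slot} and \eqref{skew}, for regular $\xi$ there is a unique $\ell(\xi)\in(A^*)_\m$ with
\[
\sigma(\xi)(\alpha,\beta)=\pi(\xi,\alpha)\pi(\xi,\beta)\,\ell(\xi).
\]
We have $\ell(u\xi)=u^{s-2}\ell(\xi)$ for units $u$. For transverse $\xi,\eta$, substitution in \eqref{CP} gives
\[
w\,\pi(\xi,\alpha)\pi(\eta,\beta)\pi(\xi+\eta,\gamma)\,\bigl(\ell(\xi+\eta)-\ell(\xi)-\ell(\eta)\bigr)=0 .
\]
We can choose $\alpha,\beta,\gamma$ so that the coefficient is a unit. By Lemma \ref{additive}, either $\ell=0$, or $s=3$ and $\ell$ is $R$-linear. In the latter case $\sigma(\xi)=\ell\circ b_\xi$ for regular $\xi$, and hence for all $\xi$.

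\emph{The volume case.} By Lemma \ref{slot} and \eqref{skew}, for regular $\xi$ there is an $R$-bilinear form $S_\xi$ on $\xi^\perp$ with
\[
\sigma(\xi)(\alpha,\beta)=S_\xi\bigl(X(\xi,\alpha),X(-\xi,\beta)\bigr).
\]
It satisfies $S_{u\xi}=u^{s-2}S_\xi$ for units $u$, and $S_\xi(X,Y)=-S_{-\xi}(Y,X)$. Let $\xi,\eta$ be transverse and $\zeta=-\xi-\eta$. Take symbols in the cyclic form of the cocycle identity, using $X_{[\beta,\gamma]}=[X_\beta,X_\gamma]$. For all $X\in\xi^\perp$, $Y\in\eta^\perp$, and $Z\in\zeta^\perp$ we get
\begin{equation}\label{cyclic}
\begin{split}
S_\xi\bigl(X,\zeta(Y)Z-\eta(Z)Y\bigr)&+S_\eta\bigl(Y,\xi(Z)X-\zeta(X)Z\bigr)\\
&+S_\zeta\bigl(Z,\eta(X)Y-\xi(Y)X\bigr)=0 .
\end{split}
\end{equation}
Suppose that both $\xi$ and $\eta$ annihilate $X$ and $Z$, and choose $Y$ with $\xi(Y)=1$. Then \eqref{cyclic} reads $S_\xi(X,Z)+S_\zeta(Z,X)=0$. Putting $\xi'=\xi+\eta$, we conclude:
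\begin{equation}\label{constant}
S_\xi(X,Z)=S_{\xi'}(X,Z)\quad\text{if $\xi,\xi'$ are transverse and both annihilate $X,Z$.}
\end{equation}

\emph{Rank three.} Let $X$ be part of a basis of $\xi^\perp$. Some $\xi'$ transverse to $\xi$ annihilates $X$. By \eqref{constant},
\[
S_\xi(X,X)=S_{\xi'}(X,X)=S_{-\xi}(X,X)=-S_\xi(X,X).
\]
Applying this to two basis vectors and to their sum, we see that $S_\xi$ is alternating. Since $\xi^\perp$ is free of rank two, there is a unique $\ell(\xi)$ with
\[
\sigma(\xi)(\alpha,\beta)=\pi(\xi\wedge\alpha\wedge\beta)\,\ell(\xi)=\beta\bigl(X(\xi,\alpha)\bigr)\,\ell(\xi).
\]
We have $\ell(u\xi)=u^{s-1}\ell(\xi)$ for units $u$, and $\ell$ is odd by \eqref{skew}. The identity
\[
-\bar\xi\wedge\iota_Y\iota_Z\mu=\zeta(Y)\iota_Z\mu-\eta(Z)\iota_Y\mu
\]
shows that the first term of \eqref{cyclic} is $(\iota_X\iota_Y\iota_Z\mu)\,\ell(\xi)$. So \eqref{cyclic} becomes
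\[
(\iota_X\iota_Y\iota_Z\mu)\,\bigl(\ell(\xi)+\ell(\eta)+\ell(\zeta)\bigr)=0 .
\]
In a frame with $e^1=\xi$ and $e^2=\eta$, the choice $(X,Y,Z)=(e_2,e_1,e_3)$ makes the coefficient a unit. By Lemma \ref{additive}, either $\ell=0$, or $s=2$ and $\ell$ is $R$-linear. In the latter case $\sigma(\xi)=\ell\circ b_\xi$, as before.

\emph{Rank at least four.} Choose a frame, and put $V=\bigoplus\Q e_i$ and $W=\bigoplus\Q e^i\oplus N$. An element $\xi\in W$ is regular if $\bar\xi\neq0$. Two elements of $W$ are transverse if their restrictions are independent over $\Q$.

Let $X,Z\in V$. Their annihilator in $V^*$ has dimension at least two. So for any two regular elements of $W$ annihilating $X$ and $Z$, there is a third one which is transverse to both. By \eqref{constant}, the value $S(X,Z)=S_\xi(X,Z)$ does not depend on the choice of such a $\xi$. Comparing $\xi$ with $-\xi$ shows that $S$ is skew-symmetric. Comparing $\xi$ with $2\xi$ shows that $S=0$ unless $s=2$. Any three vectors of $V$ are annihilated by a regular element of $W$, so $S$ is bilinear over $\Q$.

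Extend $S$ to $\Lambda^2_RT_\m$ by linearity. Let $\varphi$ be the $R$-linear map on $L_\m$ with $\varphi(\theta)=S(X,Z)$ whenever $\bar\theta=\iota_X\iota_Z\mu$. For $X=X(\xi,\alpha)$ and $Z=X(-\xi,\beta)$, the restriction of $b_\xi(\alpha,\beta)$ is $\iota_X\iota_Z\mu$. Thus $\sigma(\xi)(\alpha,\beta)=\varphi(b_\xi(\alpha,\beta))$ if $\xi\in W$ is regular and $\alpha,\beta$ are monomials in the $e^i$. Both sides are $R$-bilinear and vanish if $\bar\alpha=0$ or $\bar\beta=0$, so the equality holds for all $\alpha,\beta$. Both sides are polynomial in $\xi$; if $s\neq2$, the right side is zero. The equality therefore extends along rational lines to all of $W$, and then to $\Omega^1_\m$, which $W$ generates.
\end{proof}

The next lemma does not assume skew-symmetry.

\begin{lemma}\label{low}
A Leibniz cocycle of order $\leq m-1$ is zero.
\end{lemma}
\begin{proof}
Let $c$ have order $\leq s$, where $0\leq s<m$. It suffices to show that its symbol $\sigma$ in degree $s$ vanishes. We localize, and take the component of \eqref{CP} or \eqref{CV} which has degree $m$ in $\xi$ and degree $s$ in $\eta$. In both cases, the last summand contributes $-\sigma(\eta)(\beta,b_\xi(\alpha,\gamma))$. If $s<m-1$, there is no other contribution.

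If $s=m-1$, there is one further contribution on each side. In the Poisson case these are
\[
\pi(\eta,\beta)\,\sigma(\xi)\bigl(\pi(\xi,\alpha)\eta,\gamma\bigr)
\qquad\text{and}\qquad
\pi(\eta,\beta)\,\sigma(\xi)(w\alpha,\gamma).
\]
In the volume case they are
\[
\sigma(\xi)\bigl(\iota_X(\eta\wedge\beta),\gamma\bigr)
\qquad\text{and}\qquad
\sigma(\xi)\bigl(-\xi(Y)\alpha,\gamma\bigr).
\]
For regular $\xi$ they cancel, by Lemma \ref{slot}. Indeed, $\pi(\xi,\pi(\xi,\alpha)\eta-w\alpha)=0$ in the first case, and $\bar\xi\wedge\iota_X\iota_Y\mu=-\xi(Y)\iota_X\mu$ in the second.

Hence $\sigma(\eta)(\beta,b_\xi(\alpha,\gamma))=0$ for all regular $\xi$. By Lemma \ref{generate}, $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{generate}, $\hg$ and $\g$ are perfect. Let $c$ be a 2-cocycle on $\g$, pulled back to $L$. It has finite order by Lemma \ref{local}. Repeated use of Lemma \ref{top} shows that it has order $\leq m$, with symbol $\varphi\circ b_\xi$ for some $\varphi$. Then $c-\varphi([\cdot,\cdot])$ is a Leibniz cocycle of order $\leq m-1$, so it vanishes by Lemma \ref{low}. Since $c$ is skew-symmetric, $\varphi$ vanishes on $\Lsq$. Since $L=[L,L]$, the functional $\varphi$ is unique.

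The universal central extension of a perfect Lie algebra is $\Lambda^2\g/\partial\Lambda^3\g$, where $\partial$ is the Chevalley--Eilenberg boundary \cite[Section 7.9]{Weibel}. Its canonical map to $\hg$ sends $p\alpha\wedge p\beta$ to $[\alpha,\beta]$, and is surjective. The linear functionals on $\Lambda^2\g/\partial\Lambda^3\g$ are the 2-cocycles, and we have shown that each of them factors through this map. So the map is also injective.
\end{proof}

In the Poisson case, $\g$ is a central extension of the Lie algebra $\{X_f:f\in\g\}$. Hence $\hg$ is the universal central extension of the latter as well. On a connected symplectic manifold, this is the Lie algebra of all Hamiltonian vector fields.

\section{The space of squares}

To make Theorem \ref{main} explicit, we compute $\Lsq$. We define an operator $D$ with values in $\Omega^1$ by
\begin{align*}
D&=3\,d\pi-2\,\iota_\pi d\quad\text{on $\Omega^2$, in the Poisson case,}\\
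D&=2\,d\pi-\iota_\pi d\quad\text{on $\Omega^3$, for a volume structure of rank three.}
\end{align*}
For smooth forms, the first of these appears in \cite{JRV0} in the Jacobiator of the bracket $\frac12(f\,dg-g\,df)$. The fact that squares of smooth $(n-2)$-forms span the exact forms is proved in \cite{JRV}.

\begin{theorem}\label{explicit}
The universal central extension $\hg$ is given as follows.
\begin{enumerate}
\item In the Poisson case, $\hg=\Omega^1/D\Omega^2$. Its bracket is $\frac12(f\,dg-g\,df)$, where $f=\delta\alpha$ and $g=\delta\beta$.
\item For a volume structure of rank three, $\hg=\Omega^1/D\Omega^3$.
\item For a volume structure of rank $n\geq4$, $\hg=\Omega^{n-2}_T/d\Omega^{n-3}_T$. In particular, $H_2(\g)=H^{n-2}(\Omega^\bullet_T)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For a 2-form $\omega$ we have $\iota_\pi(df\wedge\omega)=\pi(\omega)\,df+\iota_{X_f}\omega$. So for $f\in A$, $\beta\in\Omega^1$, and $g=\delta\beta$,
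\begin{align*}
D(df\wedge\beta)&=3\,d\iota_{X_f}\beta+2g\,df+2\,\iota_{X_f}d\beta,\\
D(f\,d\beta)&=3\,d(fg)-2g\,df-2\,\iota_{X_f}d\beta .
\end{align*}
Therefore
\[
\Lie_{X_f}\beta=\tfrac12(f\,dg-g\,df)+\tfrac16D(2\,df\wedge\beta-f\,d\beta).
\]
This gives the formula for the bracket. It also gives $6[\alpha,\alpha]=Dq(\alpha)$, where $q(\alpha)=2\,d\delta\alpha\wedge\alpha-\delta\alpha\,d\alpha$. It remains to show that the values of $q$ span $\Omega^2$. The bilinear map $q(\alpha+\beta)-q(\alpha)-q(\beta)$ has order $\leq2$. Its symbol at $(\xi,-\xi)$ takes the value $6\,\pi(\xi,\alpha)\,\xi\wedge\alpha$ on $(\alpha,\alpha)$. Wedge products of transverse pairs generate $\Omega^2_\m$ for every $\m$, so Lemma \ref{span} applies.

(2) Here $\iota_{X_\alpha}\alpha=\pi(\alpha\wedge d\alpha)$ and $\iota_\pi(d\alpha\wedge d\alpha)=-2\,\iota_{X_\alpha}d\alpha$. Hence $2[\alpha,\alpha]=D(\alpha\wedge d\alpha)$. For $\alpha=u(x\,dy+dz)$ with $u,x,y,z\in A$, we have $\alpha\wedge d\alpha=u^2\,dx\wedge dy\wedge dz$. These forms span $\Omega^3$, because squares span $A$.

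(3) The restriction of $[\alpha,\alpha]$ is $d\iota_{X_\alpha}\bar\alpha$, which is exact. Conversely, let $\varphi$ be a linear functional which vanishes on $\Lsq$. Then $\varphi([\cdot,\cdot])$ is a skew-symmetric Leibniz cocycle with symbol $\varphi\circ b_\xi$. By Lemma \ref{top}, $\varphi$ factors through $\Omega_T^{n-2}$. So $\Lsq$ contains the kernel of restriction.

It now suffices to show that the forms $\iota_{X_\alpha}\bar\alpha$ span $\Omega^{n-3}_T$. The map $\iota_{X_\alpha}\bar\beta+\iota_{X_\beta}\bar\alpha$ has order $\leq1$. Choose a frame and distinct indices $i,j,l$. Take $\xi=e^i$, $\bar\alpha=\iota_{e_j}\iota_{e_i}\mu$, and $\bar\beta=\iota_{e_l}\iota_{e_i}\mu$. Then $X(\xi,\alpha)=-e_j$ and $X(-\xi,\beta)=e_l$, so the symbol at $(\xi,-\xi)$ has the value $2\,\iota_{e_l}\iota_{e_j}\iota_{e_i}\mu$. These forms generate $(\Omega_T^{n-3})_\m$, and Lemma \ref{span} finishes the proof.
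\end{proof}

A Poisson algebra need not be perfect, but its cocycles are determined by those of its commutator ideal.

\begin{cor}\label{wholeA}
Let $A$ have a nowhere vanishing Poisson bracket. The $2$-cocycles on the Lie algebra $A$ are exactly the forms
\[
\tfrac12\varphi(f\,dg-g\,df)+c_0(f,g),
\]
where $\varphi$ is a linear functional on $\Omega^1/D\Omega^2$ and $c_0$ is a skew-symmetric form on $A/\{A,A\}$. Both $\varphi$ and $c_0$ are unique.
\end{cor}
\begin{proof}
These forms are cocycles, since
\[
\sum_{\mathrm{cyc}}\bigl(\{f,g\}\,dh-h\,d\{f,g\}\bigr)=-\tfrac13D\Bigl(\sum_{\mathrm{cyc}}h\,df\wedge dg\Bigr).
\]
Given any cocycle $c$, there is a unique $\varphi$ such that $c_0=c-\frac12\varphi(f\,dg-g\,df)$ vanishes on $\g\times\g$. By the cocycle identity, $c_0$ then vanishes on $A\times[\g,\g]=A\times\g$.
\end{proof}

On a smooth affine variety we recover Roger's formulas. The Koszul differential on 2-forms is $\delta=\iota_\pi d-d\pi$.

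\begin{cor}\label{affine}
Let $Y$ be a smooth affine variety over $k$, with coordinate ring $A$.
\begin{enumerate}
\item If $Y$ has dimension $n\geq3$ and carries a volume form, then $\g$ is the commutator ideal of the Lie algebra of all divergence-free vector fields. Its universal central extension is $\Omega^{n-2}/d\Omega^{n-3}$, and $H_2(\g)=\HdR^{n-2}(Y)$.
\item If $Y$ is symplectic of dimension $2l>0$, then the universal central extension of $\{A,A\}$ is $\Omega^1/\delta\Omega^2$, and $H_2(\{A,A\})\cong\HdR^{2l-1}(Y)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) We take $T=\Der_k(A)$, so $\Omega_T^\bullet=\Omega^\bullet$. If $X$ and $X'$ are divergence-free, then $\iota_{[X,X']}\mu=d\iota_X\iota_{X'}\mu$. The first claim follows, since $\g$ is perfect. For $n=3$ we have $\Omega^4=0$, so $D\Omega^3=dA$. Now apply Theorem \ref{explicit}.

(2) Let $\omega$ be the symplectic form, with its sign chosen so that $\pi(\omega)=l$. Then $\iota_\pi(df\wedge\omega)=(l-1)\,df$. Hence $D(f\omega)=(l+2)\,df$ and $\delta(f\omega)=-df$. It follows that $D\Omega^2$ and $\delta\Omega^2$ both equal $dA+\iota_\pi d\Omega^2$. The symplectic star operator identifies the homology of $\delta$ in degree one with $\HdR^{2l-1}(Y)$ \cite{Brylinski}.
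\end{proof}

For the complex quadric $x^2+y^2+z^2=1$, the ideal $\{A,A\}$ consists of the polynomials of mean zero on the real sphere, and $\HdR^1=0$. So this Lie algebra has no nontrivial central extension, as conjectured in \cite{JW}.

\section{The central extensions associated to a smooth manifold}

We now take $k=\R$ and $A=C^\infty(M)$, where $M$ is a nonempty second countable manifold. The map $\Omega^\bullet\to\Omega^\bullet(M)$ is surjective. Let $N_M$ be its kernel in degree one. A Poisson tensor without zeros gives a nowhere vanishing bracket on $A$, and a volume form gives a volume structure with $\Omega_T^\bullet=\Omega^\bullet(M)$.

In the Poisson case and in dimension three, we have $p(N_M)=0$. So $N_M$ maps to $H_2(\g)$. Its image goes to zero in the extensions \eqref{roger1} and \eqref{roger2}, and these can be universal only if the image vanishes.

\begin{theorem}\label{smooth}
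Regard $\g$ as an abstract Lie algebra.
\begin{enumerate}
\item If $M$ has a volume form and dimension $n\geq4$, then \eqref{roger1} is its universal central extension.
\item If $M$ has a volume form and dimension three, or if $M$ has a Poisson tensor without zeros, then the image of $N_M$ in $H_2(\g)$ has dimension $2^{\aleph_0}$. In particular, \eqref{roger1} is never universal in dimension three, and \eqref{roger2} is never universal.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement is a case of Theorem \ref{explicit}. For the second, note that $\Omega^1$ has cardinality $2^{\aleph_0}$. So it suffices to construct a linear map on $\Omega^1$ which kills the image of $D$ and maps $N_M$ onto a space of dimension at least $2^{\aleph_0}$.

Choose coordinates $x_1,\ldots,x_n$, with $n\geq2$, in which $\pi$ has constant coefficients. In the Poisson case, Darboux coordinates at a point of maximal rank will do. Let $K$ be the field of fractions of $\R[[x_1,\ldots,x_n]]$. Taylor expansion at the origin gives a homomorphism $j\colon A\to K$, and a map of K\"ahler forms $j\colon\Omega^\bullet\to\Omega^\bullet_K$. It commutes with $d$, $\pi$, and $\iota_\pi$.

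Choose power series $u_1,u_2$ whose coefficients are algebraically independent over $\Q$. We claim that all the derivatives $\partial^Iu_1,\partial^Iu_2$ are algebraically independent over $\R$. Indeed, consider finitely many distinct monomials in these derivatives. They become linearly independent when $u_1,u_2$ are replaced by suitable polynomials, since the jets of a polynomial can be prescribed at finitely many points. So some maximal minor of their matrix of Taylor coefficients is a nonzero polynomial over $\Q$ in the coefficients of $u_1,u_2$. This minor does not vanish for our choice, which proves the claim.

The ring of differential operators $\mathcal{D}=K[\partial_1,\ldots,\partial_n]$ is a Noetherian domain. It therefore has a skew field of fractions $Q$, which is flat over $\mathcal{D}$ \cite[Chapter 2]{MR}. The formal adjoint extends to an anti-automorphism $*$ of $Q$, which fixes $K$ and sends $\partial_l$ to $-\partial_l$. We make $\Omega^1_K$ a left $\mathcal{D}$-module by letting $\partial_l$ act as $\Lie_{\partial_l}$. By the claim, $du_1$ and $du_2$ freely generate a submodule. They remain independent in $Q\otimes_{\mathcal{D}}\Omega^1_K$. So there are $\mathcal{D}$-linear maps
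\[
\theta_1,\theta_2\colon\Omega^1_K\to Q,\qquad \theta_i(du_i)=1,\qquad\theta_1(du_2)=\theta_2(du_1)=0 .
\]
Each $\partial_l$ is invertible in $Q$. Hence $\theta_i(da)=0$ whenever $a\in K$ is killed by some $\partial_l$. This applies to the coordinates, and to all of $\R[[x_1]]$.

Define $\psi\colon\Omega^2_K\to Q$ by
\[
\psi(\xi\wedge\eta)=\theta_1(\xi)^*\,\theta_2(\eta)-\theta_1(\eta)^*\,\theta_2(\xi).
\]
This is well defined because $*$ fixes $K$. It satisfies $\psi\circ\Lie_{\partial_l}=0$ because $\partial_l^*=-\partial_l$. Put $\Phi=\psi\circ d\circ j\colon\Omega^1\to Q$.

Clearly $\Phi$ kills exact forms. On $\Omega_K^\bullet$, the operator $\iota_\pi$ is a constant linear combination of products of the $\iota_{\partial_l}$, and these commute with every $\Lie_{\partial_l}$. Moving $d$ through such a product by Cartan's formula shows that $d\iota_\pi\gamma\in\sum_l\Lie_{\partial_l}\Omega^2_K$ for every closed $\gamma$. Hence $\Phi$ kills the image of $\iota_\pi d$, and so it kills the image of $D$.

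Finally, let $v\in\R[[x_1]]$. By Borel's lemma, there are $f,g\in A$ with $j(f)=vu_1$ and $j(g)=u_2$, and we may take $f$ to have compact support in the chart. Choose $y_l,g_l\in A$ which agree with $x_l$ and $\partial_lg$ near this support. Then
\[
\alpha=f\Bigl(dg-\sum_lg_l\,dy_l\Bigr)
\]
lies in $N_M$. Since $\psi$ kills every form with a factor $dx_l$, we have
\[
\Phi(\alpha)=\psi\bigl(d(vu_1)\wedge du_2\bigr)=v .
\]
Thus $\Phi(N_M)$ contains $\R[[x_1]]$, which has dimension $2^{\aleph_0}$.
\end{proof}

Continuous cocycles do not detect $N_M$. For them we obtain the following statement, which for symplectic manifolds recovers the classification in \cite{JV}. We give $C^\infty(M)$ and $\Omega^1(M)$ their usual Fr\'echet topologies.

\begin{theorem}\label{continuous}
Let $M$ be a Poisson manifold whose Poisson tensor has no zeros. The continuous $2$-cocycles on $C^\infty(M)$ are exactly the forms
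\[
\tfrac12\varphi(f\,dg-g\,df)+c_0(f,g),
\]
where $\varphi$ is a continuous functional on $\Omega^1(M)$ which annihilates $D\Omega^2(M)$, and $c_0$ is a continuous skew-symmetric form which vanishes when one argument is a Poisson bracket.
\end{theorem}
\begin{proof}
Let $c$ be a continuous cocycle. By Corollary \ref{wholeA}, we only need to show that the functional $\varphi$ on $\Omega^1$ comes from a continuous functional on $\Omega^1(M)$.

Fix $x,y\in A$. The form $c(\delta\alpha,\delta\beta)=\varphi([\alpha,\beta])$ has symbol $\varphi\circ b_\xi$. So $\varphi(u\{a,y\}^2\,da)$ is the coefficient of $t^3$ in
\[
c\bigl(\{e^{ta}u,y\},\{e^{-ta},y\}\bigr),
\]
and it depends continuously on $(u,a)\in A^2$. It is a cubic polynomial in $a$. Putting $a=x+\epsilon v$ and comparing powers of $\epsilon$, we find that
\[
\varphi\bigl(u\{x,y\}^2dx\bigr)\qquad\text{and}\qquad
\varphi\bigl(u\{x,y\}^2dv+2u\{x,y\}\{v,y\}\,dx\bigr)
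\]
are continuous in $(u,v)$. Replace $u$ by $2u\{v,y\}$ in the first expression and by $u\{x,y\}$ in the second, and subtract. This shows that $\varphi(u\{x,y\}^3dv)$ is continuous. The cubes $\{x,y\}^3$ generate the unit ideal of $A$, because the brackets do. Hence $\varphi(u\,dv)$ is continuous in $(u,v)$.

Embed $M$ as a closed submanifold of $\R^r$, with coordinates $z_i$. For $F\in C^\infty(\R^r)$ we have
\[
\varphi\bigl(u\,d(F|_M)\bigr)=\sum_i\varphi\bigl(u\,(\partial_iF)|_M\,dz_i\bigr),
\]
since this is true for polynomials and they are dense. Every $v\in A$ is of the form $F|_M$. So each K\"ahler form can be replaced by one of the form $\sum a_i\,dz_i$, without changing its image in $\Omega^1(M)$ or its value under $\varphi$. If this image is zero, then $(a_i)$ is a section of the conormal bundle. Using a tubular neighborhood, we find $F$ with $F|_M=0$ and $(\partial_iF)|_M=a_i$. Then $\varphi(\sum a_i\,dz_i)=0$.

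Thus $\varphi$ descends to $\Omega^1(M)$. It is continuous, because the coefficients $a_i$ of a smooth form can be chosen to depend continuously on it.
\end{proof}

\section{Concluding remarks and open questions}

\subsection{The operator $D$ and the Koszul differential}
The equality $D\Omega^2=\delta\Omega^2$ in Corollary \ref{affine} is special to symplectic structures. Let $A=k[x^{\pm1},y^{\pm1},z^{\pm1}]$, with $z$ central and $\{x,y\}=xyz$. Let $\varphi(\alpha)$ be the coefficient of the monomial $z^{-3}$ in the $dz$-component of $\alpha$. Put $\omega=(xy)^{-1}dx\wedge dy$. The $dz$-component of $D(f\omega)$ is $(z\partial_z+3)f$. If a 2-form has a factor $dz$, then the $dz$-component of its image under $D$ has no terms independent of $x$ and $y$. So $\varphi$ annihilates $D\Omega^2$.

On the other hand, $\delta(z^{-3}\omega)=-z^{-3}dz$. This Koszul boundary therefore represents a nonzero class in $H_2(\g)$, and $\Omega^1/\delta\Omega^2$ is not the universal central extension.

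\subsection{Zeros of the bracket}
We used the assumption that $\pi$ is surjective to produce regular covectors. It cannot simply be omitted: for the zero bracket we have $\g=0$, while $\Omega^1/D\Omega^2=\Omega^1$. We do not know how to describe the contribution of the zeros in general. The linear Poisson structure on the dual of a simple Lie algebra would be a natural first case.

\subsection{Groups}
Theorem \ref{smooth} concerns Lie algebras only. One may ask whether the groups of Hamiltonian and of exact volume-preserving diffeomorphisms, regarded as discrete groups, have central extensions beyond those coming from Lie group extensions. The cocycles we constructed depend on Taylor series at a single point, which these groups move, and we do not claim that they integrate. It would be interesting to know whether the difference between dimension three and higher dimensions persists for the groups.

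\end{document}
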